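\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\def\R{\mathbb R}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Domains with cavities]{The Minkowski inequality for domains with cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Minkowski inequality, in every dimension, for smooth domains
whose cavities are not too large. In particular it holds for every domain that
fills at least the fraction $1/e$ of a ball containing it. The domain need not be
starshaped, outward minimizing or mean convex. This is a partial result: we do not
settle the inequality for all mean convex domains of $\R^{n+1}$, $n\ge3$.
\end{abstract}
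\maketitle

Let $\Omega\subset\R^{n+1}$, $n\ge 2$, be a bounded domain with smooth boundary $M$
and outer normal $\nu$. We write $\sigma_k$ for the $k$th elementary symmetric
function of the principal curvatures, $H=\sigma_1$, and $\omega_n=|\mathbb S^n|$.
For convex $\Omega$, the Alexandrov--Fenchel inequalities bound $\int_M\sigma_k$
from below in terms of $\int_M\sigma_{k-1}$. The case $k=1$ is Minkowski's
inequality, which we write as
\begin{equation}\label{Mink}
\int_M |H|\,d\mu\ \ge\ n\,\omega_n^{1/n}\,|M|^{\frac{n-1}{n}} .
\end{equation}

Guan and Li \cite{GL} extended these inequalities to $k$-convex starshaped domains
and left the general $k$-convex case open. For $k=1$, Huisken replaced
starshapedness by the outward minimizing property (see \cite{GL,FS}). Brendle
\cite{B} obtained (\ref{Mink}) for all closed hypersurfaces with a smaller constant,
and Chodosh, Eichmair and Koerber \cite{CEK} studied it near the sphere. For $n=2$,
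inequality (\ref{Mink}) was recently proved for every domain \cite{FM2,LL,MW}. For
$n\ge3$ it is recorded as open in \cite{FM2}, even when $H>0$. The difficulty is the
part of $M$ that a least area enclosure does not touch.

\begin{defi}
Let $\Omega^*$ be the strictly outward minimizing hull of $\Omega$, that is, the set
of largest volume among the perimeter minimizers in the class of bounded sets
containing $\Omega$. We take it open, and put $\Sigma=\partial\Omega^*$. The
\emph{cavities} of $\Omega$ are the connected components of
$\Omega^*\setminus\overline\Omega$. The radii $r_V$, $r_*$ and $\rho$ are defined by
\[
|\Omega|=\frac{\omega_n}{n+1}\,r_V^{n+1},\qquad
|\Sigma|=\omega_n r_*^n,\qquad
\int_{M\cap\Sigma}H\,d\mu=n\omega_n\rho^{n-1}.
\]
\end{defi}

The isoperimetric inequality gives $r_V\le r_*$, and Lemma \ref{contact} below gives
$r_*\le\rho$.

\begin{theo}\label{main}
Suppose that each cavity of $\Omega$ lies in a ball of radius $\frac n{n-1}\rho$.
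Then (\ref{Mink}) holds. It is strict unless $\Omega$ is outward minimizing.
\end{theo}

The balls may have different centers. There is no restriction on the number of
cavities, on the diameter or topology of $\Omega$, or on the ratio $|M|/|\Sigma|$.
The same method gives a sharp weighted inequality with no hypothesis on the domain.

\begin{theo}\label{weighted}
For every bounded smooth domain $\Omega\subset\R^{n+1}$ and every $x_0\in\R^{n+1}$,
\[
\int_M |H|\,\max\Big\{1,\ \frac{n-1}{n}\,\frac{|x-x_0|}{r_V}\Big\}\,d\mu
\ \ge\ n\,\omega_n^{1/n}\,|M|^{\frac{n-1}{n}} .
\]
Equality holds for balls centered at $x_0$.
\end{theo}

\begin{coro}\label{fraction}
If $\Omega$ is contained in a ball $B$ and $|\Omega|\ge(1-\frac1n)^{n+1}|B|$, then
(\ref{Mink}) holds. In particular $|\Omega|\ge|B|/e$ suffices in every dimension.
\end{coro}

The method is not new. The idea of comparing $M$ with a hull through the Minkowski
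formula comes from the proofs for $n=2$, in particular the balance formula of
Fogagnolo and Mazzieri \cite[Proposition 2.3]{FM2}. A hull was used earlier in
\cite{CEK}. Here we localize the balance formula to each cavity, so that the size of
the cavities matters instead of the circumradius of $\Omega$. We also allow the
singular hulls that can occur for $n\ge7$. Our main tool is the following result.

\begin{theo}[Agostiniani--Fogagnolo--Mazzieri {\cite[Theorem 1.1]{AFM}}]\label{tAFM}
If $U\subset\R^{n+1}$, $n\ge2$, is a bounded open set with smooth boundary, then
\[
\int_{\partial U}|H|\,d\mu\ge n\,\omega_n^{1/n}\,|\partial U^*|^{\frac{n-1}n}.
\]
\end{theo}

Put
\[
C=M\cap\Sigma,\qquad W=M\setminus\Sigma,\qquad F=\Sigma\setminus M .
\]
We need the standard facts below. See \cite{FM1} for the existence of $\Omega^*$,
and \cite{SZW} and \cite[Theorem 1.3]{HI} for its regularity.

\begin{prop}\label{structure}
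The hypersurface $\Sigma$ is $C^{1,1}$ near $C$. There is a compact set
$S\subset F$ of Hausdorff dimension at most $n-7$, empty if $n\le 6$, such that
$F\setminus S$ is a smooth minimal hypersurface. On $C$, the outer normals of $M$
and $\Sigma$ agree, and their mean curvatures agree and are nonnegative almost
everywhere.
\end{prop}

Comparing $\Omega^*$ with $\Omega^*\cup B_s(p)$ gives
$|\Sigma\cap B_s(p)|\le\omega_ns^n$ for all $p$ and $s$. Since
$\mathcal H^{n-1}(S)=0$, for each $\epsilon>0$ we can cover $S$ by finitely many
balls $B_{s_i}(p_i)$ such that $\sum s_i^{n-1}<\epsilon$ and the closed balls of
radius $2s_i$ about $p_i$ miss $M$. Fix a smooth function $\chi\ge0$, supported in
$B_2$ and equal to $1$ on $B_1$, and set $\zeta=\sum_i\chi((x-p_i)/s_i)$. Then
$\zeta\ge1$ near $S$, $\zeta=0$ near $M$, and
\begin{equation}\label{cutoff}
\int_{\R^{n+1}}|D^2\zeta|\,dx+\int_\Sigma|D\zeta|\,d\mu\le c_n\epsilon .
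\end{equation}
The area of $\Sigma\cap\{\zeta>0\}$ also tends to zero with $\epsilon$.

\begin{lemm}\label{contact}
We have $\displaystyle\int_C H\,d\mu\ge n\,\omega_n^{1/n}|\Sigma|^{\frac{n-1}n}$.
Equivalently, $\rho\ge r_*$.
\end{lemm}

\begin{proof}
It is enough to construct bounded smooth open sets $U\supset\Omega$ with
$\int_{\partial U}|H|\le\int_CH+o(1)$. Indeed $U^*\supset\Omega$ implies
$|\partial U^*|\ge|\Sigma|$, and then Theorem \ref{tAFM} gives the claim.

We first remove the singular set. By Sard's theorem, for almost every $t\in(0,1)$
the level set $\Gamma_t=\{\zeta=t\}$ is smooth and meets $\Sigma$ transversally, at
points of $F\setminus S$. Its mean curvature is bounded by
$\sqrt n\,|D^2\zeta|/|D\zeta|$. By the coarea formula and (\ref{cutoff}), we can
choose such a $t$ with
\[
\int_{\Gamma_t}|H|\,d\mu+\mathcal H^{n-1}(\Gamma_t\cap\Sigma)\le c_n'\epsilon .
\]
The set $\Omega^*\cup\{\zeta>t\}$ has $C^{1,1}$ boundary except for a concave corner
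along the compact smooth submanifold $\Gamma_t\cap\Sigma$. Round this corner at a
small scale $\delta$ by a convex arc in each normal plane, enlarging the set. The
rounded strip has area $O(\delta)$, its curvatures along the corner are bounded, and
each arc turns by less than $\pi$. So the strip contributes at most
$\pi\mathcal H^{n-1}(\Gamma_t\cap\Sigma)+O(\delta)$ to the integral of $|H|$. We
obtain a $C^{1,1}$ set $U_0\supset\Omega$ with
\[
\int_{\partial U_0}|H|\,d\mu\le\int_CH\,d\mu+c_n''\epsilon .
\]
If $S$ is empty we simply take $U_0=\Omega^*$.

Next we smooth $U_0$. Its signed distance function $d$, positive outside, is
$C^{1,1}$ near $\partial U_0$. The mollifications $d_\delta$ converge to $d$ in
$C^1\cap W^{2,1}$ there, with uniformly bounded Hessians. For small fixed $s>0$, the
coarea formula gives
\[
\lim_{\delta\to0}\frac1s\int_s^{2s}\int_{\{d_\delta=t\}}|H|\,d\mu\,dt
=\frac1s\int_{\{s<d<2s\}}|\Delta d|\,dx .
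\]
In normal coordinates the right side is $\int_{\partial U_0}|H|\,d\mu+O(s)$, because
the curvatures of $\partial U_0$ are bounded. Hence $U=\{d_\delta<t\}$ has the
required properties for suitable small $s$ and $\delta$ and some $t\in(s,2s)$.
\end{proof}

Near a point of $W$, the outer side of $M$ lies in a single cavity. Near a point of
$F\setminus S$, the same is true of the inner side of $\Sigma$. This divides $W$ and
$F\setminus S$ into relatively open and closed pieces $W_D$ and $F_D$, indexed by
the countably many cavities $D$. Since $M$ and $\Sigma$ share $C$,
\begin{equation}\label{excess}
0\le|M|-|\Sigma|=\sum_D\big(|W_D|-|F_D|\big).
\end{equation}

\begin{lemm}\label{balance}
For every cavity $D$ and every $p\in\R^{n+1}$,
\[
n\big(|W_D|-|F_D|\big)=\int_{W_D}H\,\<x-p,\nu\>\,d\mu .
\]
\end{lemm}

\begin{proof}
We show that every smooth vector field $Y$ on $\R^{n+1}$ satisfies
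\begin{equation}\label{firstvar}
\int_{W_D}\dv_MY\,d\mu-\int_{F_D}\dv_\Sigma Y\,d\mu=\int_{W_D}H\<Y,\nu\>\,d\mu .
\end{equation}
The lemma is the case $Y=x-p$. By a partition of unity we may assume that $Y$ is
supported in a small neighborhood of one point.

Near a point of $W$ or of $F\setminus S$, (\ref{firstvar}) is the first variation
formula. Near a point of $S$, apply that formula on $F_D$ to $(1-\zeta)_+Y$ and let
$\epsilon\to0$, using (\ref{cutoff}).

Near a point of $C$, the sets $\Omega$ and $\Omega^*$ are the subgraphs of $C^{1,1}$
functions $u\le u^*$ over a ball. The nonnegative function $v=u^*-u$ vanishes,
together with its gradient, outside $O=\{v>0\}$. The part of $D$ in this chart lies
over a union $O_D$ of components of $O$. A segment that leaves $O_D$ meets a point
where $v$ and $Dv$ vanish, so $v\,1_{O_D}$ is $C^{1,1}$. Set
$\tilde u=u+v\,1_{O_D}$. Over $O_D$ the graph of $\tilde u$ is a part of $F_D$ and is
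minimal. Off $O_D$, the functions $u$ and $\tilde u$ agree to first order, and their
Hessians agree almost everywhere. Subtracting the first variation formulas for the
two graphs gives (\ref{firstvar}).
\end{proof}

The two lemmas fit together as follows. For a sphere of radius $\rho$, adding one
unit of area increases the total mean curvature by $(n-1)/\rho$ to first order. By
Lemma \ref{balance}, one unit of area hidden in a cavity of circumradius $R$ costs at
least $n/R$. So hiding area gains nothing as long as $R\le\frac n{n-1}\rho$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Write $\int_W|H|\,d\mu=t\int_CH\,d\mu$ with $t\ge0$. Since $H\ge0$ almost everywhere
on $C$,
\begin{equation}\label{total}
\int_M|H|\,d\mu=n\omega_n\rho^{n-1}(1+t).
\end{equation}
For each cavity, apply Lemma \ref{balance} with $p$ the center of a ball of radius
$\frac n{n-1}\rho$ containing it. This gives
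\[
|W_D|-|F_D|\le\frac{\rho}{n-1}\int_{W_D}|H|\,d\mu .
\]
Summing over $D$, and using (\ref{excess}), Lemma \ref{contact} and Bernoulli's
inequality, we get
\[
|M|\le|\Sigma|+\frac n{n-1}\,\omega_n\rho^n\,t
\le\omega_n\rho^n\Big(1+\frac n{n-1}\,t\Big)
\le\omega_n\rho^n(1+t)^{\frac n{n-1}} .
\]
In view of (\ref{total}), this is (\ref{Mink}). The last step is strict unless
$t=0$. If $t=0$, the first step and (\ref{excess}) give $|M|=|\Sigma|$, so $\Omega$
is outward minimizing. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{weighted} and Corollary \ref{fraction}.}
Take $p=x_0$ in Lemma \ref{balance} for every cavity. By (\ref{excess}),
\[
\int_W|H|\,|x-x_0|\,d\mu\ge n\big(|M|-|\Sigma|\big).
\]
We bound the weight from below by its first entry on $C$ and by its second entry on
$W$. By Lemma \ref{contact} and $r_V\le r_*$, the weighted integral is at least
\[
n\,\omega_n^{1/n}|\Sigma|^{\frac{n-1}n}+\frac{n-1}{r_*}\big(|M|-|\Sigma|\big).
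\]
This is the tangent line at $a=|\Sigma|$ to the concave function
$a\mapsto n\omega_n^{1/n}a^{(n-1)/n}$, evaluated at $a=|M|$. The inequality follows,
and equality for balls centered at $x_0$ is immediate.

In the corollary, let $B=B_R(x_0)$. The hypothesis says that
$r_V\ge\frac{n-1}nR$, so the weight equals $1$ on $M$. Finally,
$(1-\frac1n)^{n+1}<1/e$. \qed

\medskip

When $\Omega$ is mean convex, the hypothesis of Theorem \ref{main} need only be
checked on the openings $F_D$. Indeed, if $|x-p|$ attained its maximum over
$\overline D$ at a point of $W_D$, then $H$ would be negative there. Every other
point of $\partial D$ lies in the closure of the part of $F$ that bounds $D$.
Consequently a mean convex counterexample to (\ref{Mink}) must have a cavity whose
opening has circumradius greater than $\frac n{n-1}\rho$.

Whether such a counterexample exists for $n\ge3$ remains open, and so does the
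general $k$-convex problem. We end with an obstruction to one natural approach to
the latter. Put $m=n+1-k$. The Newton tensor $T_{k-1}$ of a $k$-convex hypersurface
is nonnegative, has trace $m\sigma_{k-1}$, and has ambient divergence
$-k\sigma_k\nu$. One might hope that the quermassintegral inequality persists when
any other nonnegative tensor supported in the domain is added to $T_{k-1}$. The next
statement shows that it does not, already for $\theta$ times the tangential
projection of a flat $m$-disc. It is not a counterexample to the inequality for
$k$-convex domains.

\begin{prop}
Fix $m\ge2$, let $k=n+1-m$, and let $a_0=\binom n{k-1}\omega_n$. For all large $n$
there are a smooth convex body $K\subset\R^{n+1}$, a flat $m$-disc
$\Delta\subset K$ and a number $\theta>0$ such that
\[
\left(\frac{k\int_{\partial K}\sigma_k+\theta|\partial\Delta|}{m\,a_0}\right)^{m}
<\left(\frac{\int_{\partial K}\sigma_{k-1}+\theta|\Delta|}{a_0}\right)^{m-1}.
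\]
\end{prop}

\begin{proof}
For the unit ball $B$ we have $\int_{\partial B}\sigma_{k-1}=a_0$ and
$k\int_{\partial B}\sigma_k=ma_0$. Let $\Delta$ be a concentric $m$-disc of radius
$3$, and let $K_0$ be the convex hull of $B\cup\Delta$.

By Kubota's formula, $\int\sigma_k$ is a constant multiple of the mean volume of the
projections to $(m-1)$-planes. The restriction of a random such projection to the
span of $\Delta$ has expected squared Hilbert--Schmidt norm $m(m-1)/(n+1)$. So $K_0$
and $B$ have the same projection with probability tending to one as $n\to\infty$.
Also $K_0\subset3B$. Hence a sufficiently close smooth convex approximation
$K\supset K_0$ satisfies $k\int_{\partial K}\sigma_k=(1+o(1))\,ma_0$. By monotonicity
of quermassintegrals, $\int_{\partial K}\sigma_{k-1}\ge a_0$.

Since $m/3<m-1$, we can fix $\epsilon>0$, depending only on $m$, with
$(1+\epsilon/3)^m<(1+\epsilon)^{m-1}$. Choose $\theta$ so that
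$\theta|\Delta|=\epsilon a_0$. Then $\theta|\partial\Delta|=\epsilon ma_0/3$, and the
claim follows for large $n$.
\end{proof}

\end{document}
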